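\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tG}{\tilde G}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title{The Smith--Thom inequality for real Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

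\begin{abstract}
Ambrosi and de Gaay Fortman conjectured that the total mod $2$ Betti number of the real locus of a Deligne--Mumford stack is at most that of its complex inertia space. We disprove this with smooth proper surfaces whose stabilizers have order two and four, and with an abelian gerbe over a smooth projective variety. The gerbe computation parallels Hazel's decompositions of the Bredon cohomology of $C_2$-surfaces. We prove the conjecture for all smooth curves and for all stacks with no stabilizer of order divisible by four. We also prove a replacement in Morava $K$-theory, which contains the classical inequality and holds for all finite quotient stacks and all smooth proper stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Smith--Thom inequality bounds the topology of the real points of a variety by that of its complex points. Its behavior on quotients and moduli spaces is an active subject; see for instance \cite{F}, \cite{BFGK}, and \cite{KR}. Moduli problems usually lead to stacks, and Ambrosi and de Gaay Fortman conjectured an extension of the inequality to Deligne--Mumford stacks in \cite{AG1}. They verified it for several families in \cite{AG2}, including classifying stacks of finite groups, a large class of stacky curves, and certain gerbes. We show that the conjecture is false, and we find the smallest dimension and the smallest stabilizers at which it fails for smooth stacks. We know of no earlier counterexample. In the appendix we prove a different extension of the classical inequality.

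We first fix some language. For a space $Z$, put
\[ b(Z)=\dim_{\Z/2}H^*(Z;\Z/2). \]
The classical inequality says $b(X(\R))\le b(X(\C))$ for a real variety $X$. By a \emph{real stack} we mean a separated Deligne--Mumford stack $\X$ of finite type over $\R$. Its \emph{real locus} $|\X(\R)|$ is the set of isomorphism classes of real points, with the analytic topology. Its \emph{inertia space} $I_\X$ is the space of isomorphism classes of pairs consisting of a complex point and an automorphism of that point.

\subsection{The Conjecture}
A complex object with automorphisms can have several real forms. The real locus of a stack can therefore be larger than that of its coarse space, and the inertia space is meant to account for the difference.

\begin{definition}
For a real stack $\X$, let $b_\R(\X)=b(|\X(\R)|)$ and $b_I(\X)=b(I_\X)$.
\end{definition}

\begin{conjecture}[Ambrosi--de Gaay Fortman]\label{conj}
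Every real stack satisfies $b_\R(\X)\le b_I(\X)$.
\end{conjecture}

Both invariants are multiplicative under products. For a variety the conjecture is the classical inequality.

\subsection{Three Examples}
The following examples lead up to the first counterexample. Each can be checked with Lemma \ref{formulas}.

\subsubsection*{Example 1}
The classifying stack $B(\Z/2)$ has one complex point, two real points, and two points in its inertia space. Thus $b_\R=b_I=2$.

\subsubsection*{Example 2}
Let $C$ be the smooth projective curve $y^2=\prod_{j=1}^{2N}(x-j)$, and let $h$ change the sign of $y$. The real locus of $[C/h]$ is the circle $\mathbb P^1(\R)$ cut into $2N$ closed arcs. The inertia space is a sphere together with $2N$ points. Thus $b_\R=2N$ and $b_I=2N+2$.

\subsubsection*{Example 3}
Let $E=\C/(\Z+i\Z)$, with real structure given by complex conjugation, and let $t$ be translation by $i/2$. The four-group $V=\langle h,t\rangle$ acts on $C\times E$. The quotient by $V\times\Z/2$, with the last factor acting trivially, is $[C/h]\times(E/t)\times B(\Z/2)$. It has
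\[ b_\R=16N,\qquad b_I=16N+16. \]
Now replace $V\times \Z/2$ by the dihedral group of order eight, which is another central extension of $V$. Over each branch point of $C$, a trivial double cover of $E/t$ in the inertia space becomes the connected cover $E\to E/t$. This halves the leading term of $b_I$. We will see that $b_\R$ falls by only one quarter.

\subsection{The Negative Answer}
The last example gives the first part of our main theorem. The other parts show that the conjecture is not repaired by asking for constant stabilizers, or by allowing an arbitrary function of $b_I$ as the bound.

\begin{theorem}\label{negative}
Conjecture \ref{conj} is false. More precisely:
\begin{enumerate}
\item[(i)] For each $N\ge1$ there is a smooth, proper, geometrically connected real stack $\X_N$ of dimension two with
\[ b_\R(\X_N)=12N,\qquad b_I(\X_N)=8N+16. \]
Its coarse space is a smooth projective surface and its generic stabilizer has order two. The other stabilizers can be taken to be all $\Z/4$, or all $(\Z/2)^2$.
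\item[(ii)] There is a gerbe $\X$ over a smooth projective real variety of dimension nine, with every stabilizer isomorphic to $(\Z/2)^9$, such that
\[ b_\R(\X)=332\cdot2^{17},\qquad b_I(\X)\le330\cdot 2^{17}. \]
\item[(iii)] There are quotients $\X$ of singular affine real surfaces by $(\Z/2)^2$ for which $b_I(\X)=4$ and $|\X(\R)|$ has arbitrarily many components.
\end{enumerate}
\end{theorem}

For $\X_5$ the two sides are $60$ and $56$. Its powers show that the ratio $b_\R/b_I$ is unbounded on smooth proper stacks.

\subsection{The Positive Answer}
Neither the dimension nor the stabilizers in part (i) can be made smaller.

\begin{theorem}\label{positive}
A real stack $\X$ satisfies $b_\R(\X)\le b_I(\X)$ in each of the following cases:
\begin{enumerate}
\item[(i)] no stabilizer of a complex point has order divisible by four;
\item[(ii)] $\X$ is smooth of dimension at most one.
\end{enumerate}
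\end{theorem}

There is no smoothness hypothesis in (i). In (ii) the stabilizers are arbitrary, and $\X$ need not be proper or a global quotient.

\subsection{A General Inequality}
The purpose of the conjecture was to bound the real locus by an invariant of the complex stack. Such a bound is available after a change of cohomology theory. Let $K(n)$ be Morava $K$-theory at the prime two, so that $K(0)$ is rational cohomology and $K(1)$ is mod $2$ complex $K$-theory. Put $k_n(Z)=\dim_{K(n)^*}K(n)^*(Z)$. Write $B\X(\R)$ and $B\X(\C)$ for the classifying spaces of the topological groupoids of real and complex points.

\begin{theorem}\label{chromatic}
Let $\X$ be a finite quotient stack, as defined in \ref{graded}, or a smooth proper real stack. For every $n\ge0$,
\[ k_n(B\X(\R))\le k_{n+1}(B\X(\C))<\infty. \]
In particular, $\dim_\Q H^*(|\X(\R)|;\Q)\le k_1(B\X(\C))$.
\end{theorem}

For a variety and large $n$ this is the Smith--Thom inequality. For $B(\Z/2)^d$ both sides equal $2^{d(n+1)}$, so the theorem is sharp for every $n$. Level structures show that it applies to the moduli stacks of curves of genus at least two and of principally polarized abelian varieties. We deduce it from the chromatic Floyd inequality of Kuhn and Lloyd \cite{KL}, which concerns finite complexes.

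\begin{rmk}
Our counterexamples can be compared with the computations of Hazel \cite{H}. She uses the structure theorem of C.~May \cite{M} to decompose the Bredon cohomology of a surface with involution. The Betti numbers of the surface, its fixed set, and its quotient then become different counts of the same summands. The loss in Example 3 occurs because a free torus has only two summands. Part (ii) of Theorem \ref{negative} reflects a finer feature of her answer, namely that the two summands of a free Klein bottle have different lengths.
\end{rmk}

\begin{rmk}
We do not decide the conjecture for singular curves, or for stacks that are smooth and proper and have trivial generic stabilizer. Without properness the latter case is false, by Remark \ref{effective}.
\end{rmk}

\subsection{Organization of the Paper}
Section \ref{prelim} describes the real locus and the inertia space in terms of group actions. Section \ref{tools} collects the tools for counting summands. The gerbe of Theorem \ref{negative} is built from free involutions in Section \ref{free}, and the surfaces are treated in Section \ref{nonfree}. Theorem \ref{positive} is proved in Section \ref{pos}, and Theorem \ref{chromatic} in Appendix \ref{app}.

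\section{Preliminaries}\label{prelim}

In this section we turn the two invariants into statements about fixed sets and orbit spaces, and we set notation for Bredon cohomology. Coefficients are $\Z/2$ unless others are shown.

\subsection{Graded Groups}\label{graded}
A \emph{graded group} is a group $\tG$ with a subgroup $G$ of index two. Elements of $G$ are \emph{even} and the others are \emph{odd}. Suppose a finite graded group acts on a quasi-projective complex variety $Y$, with even elements acting $\C$-linearly and odd elements antilinearly. Regarding $Y$ as a scheme over $\R$, we obtain a real stack $\X=[Y/\tG]$ whose complexification is $[Y/G]$. We call $\X$ a \emph{finite quotient stack}.

If $G$ acts on a real variety $X$, then $[X/G]$ is the case $Y=X_\C$ and $\tG=G\times\langle c\rangle$, where $c$ is complex conjugation. We also write $Y$ for the space of complex points, and $Z_G(g)$ for the centralizer of $g$ in $G$.

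\begin{lemma}\label{formulas}
For $\X=[Y/\tG]$ we have
\begin{align*}
|\X(\R)|&=\{(s,y): s\text{ odd},\ s^2=1,\ sy=y\}/G=\coprod_{[s]}Y^s/Z_G(s),\\
I_\X&=\{(g,y): g\text{ even},\ gy=y\}/G=\coprod_{[g]}Y^g/Z_G(g).
\end{align*}
The unions run over the $G$-conjugacy classes of odd involutions and of even elements, respectively.
\end{lemma}

\begin{proof}
The second formula is the definition. By Galois descent, a real point is a complex point $y$ together with an isomorphism to its conjugate satisfying the cocycle condition. This datum is an odd involution fixing $y$. For the comparison of topologies, see \cite{AG1}; the first formula also appears in \cite{AG2}.
\end{proof}

\subsection{Local Models}\label{local}
Let $M$ be the coarse space of an arbitrary real stack $\X$. The quotient of the analytic stack $\X(\C)$ by complex conjugation is presented by a proper \'etale groupoid. Near each point it is therefore the quotient of a chart by the finite stabilizer of that point.

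For $x\in M(\R)$ this stabilizer is a graded group $\tG_x$, whose even part $G_x$ is the automorphism group of the complex point over $x$. Even elements act holomorphically on the chart and odd elements act antiholomorphically. By the comparison in \cite{AG1}, Lemma \ref{formulas} applies to these charts. In particular,
\[ \pi:|\X(\R)|\longrightarrow M(\R) \]
is a proper map with finite fibers. Its fiber over $x$ is the set of $G_x$-conjugacy classes of odd involutions in $\tG_x$. The groups at points near $x$ embed in $\tG_x$.

\subsection{Bredon Cohomology}
We use the conventions of \cite{H}. For a $C_2$-space $Z$, let $H^{*,*}(Z)$ be its $RO(C_2)$-graded cohomology with constant $\Z/2$ coefficients, indexed by topological dimension and weight. It is a module over the cohomology $\M_2$ of a point, which contains classes $\rho$ and $\tau$ of bidegrees $(1,1)$ and $(0,1)$. The cohomology of the antipodal $j$-sphere is
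\[ A_j=\tau^{-1}\M_2/(\rho^{j+1}). \]

\section{Some Computational Tools}\label{tools}

We begin with the structure theorem and the counts that it provides. We then record two algebraic lemmas needed for free actions in higher dimensions.

\begin{theorem}[C. May \cite{M}]
The cohomology $H^{*,*}(Z)$ of a finite $C_2$-CW complex is a finite direct sum of shifts of $\M_2$ and shifts of the modules $A_j$.
\end{theorem}

Let $f(Z)$ be the number of free summands and $a(Z)$ the number of the other summands. Let $J_m$ denote a nilpotent Jordan block of size $m$ over $\Z/2$.

\begin{lemma}\label{count}
For a finite $C_2$-CW complex $Z$,
\[ b(Z)=f(Z)+2a(Z),\qquad b(Z^{C_2})=f(Z). \]
Suppose the action is free, and let $\chi\in H^1(Z/C_2)$ be the class of the double cover. Then the summands $A_j$ correspond to the blocks $J_{j+1}$ of multiplication by $\chi$ on $H^*(Z/C_2)$. Hence $a(Z)=\dim H^*(Z/C_2)/(\chi)$.
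\end{lemma}

\begin{proof}
We use three tools from \cite[Section 3]{H}. By the forgetful long exact sequence, $b(Z)$ is the sum of the dimensions of the kernel and cokernel of $\rho:H^{*,q}(Z)\to H^{*+1,q+1}(Z)$. For large $q$, a free summand contributes one and an $A_j$ contributes two. Inverting $\rho$ kills the $A_j$ and gives $\rho^{-1}\M_2\otimes H^*(Z^{C_2})$, which proves the second formula. Finally, the quotient lemma identifies $H^{*,0}(Z)$ with $H^*(Z/C_2)$. For a free action $\tau$ is invertible and $\rho/\tau$ acts as $\chi$.
\end{proof}

In particular $b(Z^{C_2})\le b(Z)$. This is the Smith inequality. It holds more generally for finite-dimensional paracompact spaces with \v Cech cohomology \cite[Chapter III]{B}, and so for the complex points of separated real algebraic spaces of finite type.

\begin{example}\label{klein}
By the computation for free surfaces in \cite[Section 5]{H}, a free torus has cohomology $A_1\oplus\Sigma^{1,0}A_1$, and the free Klein bottle has cohomology $A_2\oplus\Sigma^{1,0}A_0$. The quotient of the latter is again a Klein bottle, with cohomology ring
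\[ R=\Z/2[\ell,y]/(\ell^2,\ y^2+\ell y) \]
and $\chi=y$. The block $J_3$ is spanned by $1,y,y^2$, and the block $J_1$ by $y+\ell$.
\end{example}

On a tensor product we let $\chi$ act by $\chi\otimes1+1\otimes\chi$.

\begin{lemma}\label{tensor}
For $r\ge1$, the module $R^{\otimes r}$ has $2^{2r-2}+2^{r-1}$ blocks. For $r\ge0$, the module $R^{\otimes r}\otimes J_2$ has $2^{2r-1}+2^{r-1}$ blocks.
\end{lemma}

\begin{proof}
All the modules involved are killed by $\chi^4$. The cokernel of $\chi$ on $J_m\otimes J_n$ has dimension $\min(m,n)$. This gives $J_m\otimes J_4=mJ_4$ for $m\le4$. On $\Z/2[u,v]/(u^3,v^3)$ the element $(u+v)^3$ acts with rank two, and on $\Z/2[u,v]/(u^3,v^2)$ it acts with rank one. Hence
\[ J_3\otimes J_3=J_1\oplus2J_4,\qquad J_3\otimes J_2=J_2\oplus J_4. \]
By induction, after deleting the copies of $J_4$, the two modules in the statement become $2^{r-1}(J_1\oplus J_3)$ and $2^rJ_2$. Their total dimensions are $4^r$ and $2\cdot4^r$, and these determine the numbers of copies of $J_4$.
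\end{proof}

\begin{lemma}\label{forms}
In an exterior algebra over $\Z/2$ on $n$ generators, let $\beta=\sum_e m_ey_e$. Here the $y_e$ are distinct generators, and the $m_e$ are linear forms in the other generators spanning a space of dimension $r$. Then $\beta^2=0$. Multiplication by $\beta$ has homology of dimension $2^{n-r}$ and cokernel of dimension $2^{n-1}+2^{n-r-1}$.
\end{lemma}

\begin{proof}
A linear change of generators gives $\beta=u_1v_1+\dots+u_rv_r$. On the exterior algebra on $u,v$, the homology of multiplication by $uv$ is spanned by $u$ and $v$. The K\"unneth formula gives the homology of $\beta$. Its rank is then $(2^n-2^{n-r})/2$.
\end{proof}

\section{Computation for Free Actions}\label{free}

In this section we prove Theorem \ref{negative}(ii). We construct a flat manifold whose double covers are divided into even and odd ones, and we show that the odd covers have more summands in total. We then build a gerbe whose real locus consists of odd covers and whose inertia space fibers over the even covers.

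\begin{notation}
Consider the complete graph on $\{0,1,2,3\}$. Give $T^9=(\R/\Z)^9$ coordinates $z_1,z_2,z_3$ and $w_e$, where $e$ runs over the six edges. For $j=1,2,3$, let $g_j$ add $1/2$ to $z_j$ and negate each $w_e$ with $j\in e$. Let $h_e$ add $1/2$ to $w_e$. These maps commute and generate a group $Q\cong(\Z/2)^9$. The action is free: an element involving some $g_j$ moves $z_j$, and every other element is a translation. Put $B=T^9/Q$.

Let $x_j,y_e$ be the basis of $Q^*=\operatorname{Hom}(Q,\Z/2)$ dual to $g_j,h_e$. Put $x_0=0$ and $\ell_e=\sum_{j\in e}x_j$. Each $\chi\in Q^*$ defines a double cover
\[ B_\chi=(T^9\times\Z/2)/Q\longrightarrow B, \]
whose class in $H^1(B)$ we also call $\chi$. We can write uniquely
\[ \chi=\xi+\sum_{e\in S}y_e, \]
where $\xi$ is a linear form in the $x_j$ and $S$ is a set of edges. Call $\chi$ \emph{even} or \emph{odd} according to the parity of $|S|$. Let $r$ be the dimension of the span of $\{\ell_e:e\in S\}$.
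\end{notation}

The manifold $B$ is a real Bott manifold, in the terminology of \cite{KM}. It is the fiber product over a three-torus of the six bundles $\mathbb P(1\oplus\lambda_e)$, where $\lambda_e$ is the line bundle with first Stiefel--Whitney class $\ell_e$. The tautological classes are the $y_e$. The projective bundle theorem gives
\[ H:=H^*(B)=\Z/2[x_j,y_e]/(x_j^2,\ y_e^2+\ell_ey_e), \]
with a basis of $2^9$ squarefree monomials.

\begin{lemma}\label{forest}
Suppose $S$ is a forest and $\chi\ne0$. Then $r=|S|$ and
\[ a(B_\chi)=\begin{cases}2^7+2^{8-r}&\text{if $\xi$ is in the span of $\{\ell_e:e\in S\}$,}\\ 2^7+2^{7-r}&\text{otherwise.}\end{cases} \]
For the trivial cover, $a(B_0)=2^9$.
\end{lemma}

\begin{proof}
The forms $\ell_e$ belonging to a forest are independent. In the first case, replacing suitable $y_e$ by $y_e+\ell_e$ preserves the relations and makes $\xi=0$. The $\ell_e$ and $y_e$ with $e\in S$ generate a subalgebra $R^{\otimes r}$ containing $\chi$, over which $H$ is free of rank $2^{9-2r}$. In the second case we adjoin $\xi$ to this subalgebra. The result is $R^{\otimes r}\otimes J_2$, and $H$ is free over it of rank $2^{8-2r}$. Now apply Lemmas \ref{count} and \ref{tensor}. The last statement follows from Lemma \ref{count}.
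\end{proof}

\begin{lemma}\label{cycles}
If $S$ contains a triangle, then $a(B_\chi)=2^7+2^{7-r}$. If $S$ is a four-cycle, then $a(B_\chi)\le2^7+2^5$.
\end{lemma}

\begin{proof}
We first find a lower bound. We have $\chi^2=\sum_{e\in S}\ell_ey_e$ and $\chi^4=0$. Since $\ell_ey_e\cdot y_e=0$ in $H$, multiplication by $\chi^2$ acts on squarefree monomials just as it would in an exterior algebra. By Lemma \ref{forms} its homology has dimension $2^{9-r}$. The blocks $J_1,J_2,J_3,J_4$ of $\chi$ contribute $1,2,1,0$ to this dimension. For each block, the size and the contribution add up to at most four. Thus
\[ 4\,a(B_\chi)\ge2^9+2^{9-r}. \]

For an upper bound, choose $e_0\in S$ and use the relation $\chi=0$ to eliminate $y_{e_0}$. This gives $H/(\chi)=H'/(\omega)$, where $H'$ is the subalgebra on the other eight generators and
\[ \omega=\ell_{e_0}\xi+\sum_{e\in S\setminus\{e_0\}}(\ell_e+\ell_{e_0})y_e. \]
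Filter $H'$ by powers of the ideal $(x_1,x_2,x_3)$. The associated graded algebra is exterior. Multiplication by $\omega$ raises filtration by one, and it induces multiplication by $\sum(\ell_e+\ell_{e_0})y_e$. The rank of a filtered map is at least the rank of its associated graded map. Lemma \ref{forms} therefore gives
\[ a(B_\chi)\le2^7+2^{7-r'}, \]
where $r'$ is the dimension of the span of the sums $\ell_e+\ell_{e'}$ for $e,e'\in S$.

The three forms belonging to a triangle add up to zero, so $r'=r$ when $S$ contains a triangle. The two bounds then agree. For a four-cycle, $r'=2$.
\end{proof}

\begin{corollary}\label{totals}
We have
\[ \sum_{\chi\ \mathrm{odd}}b(B_\chi)=332\cdot2^8,\qquad \sum_{\chi\ \mathrm{even}}b(B_\chi)\le330\cdot2^8. \]
\end{corollary}

\begin{proof}
For each $S$, sum Lemma \ref{forest} or Lemma \ref{cycles} over the eight values of $\xi$.
\[
\begin{array}{l|c|c|l}
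\text{type of }S&|S|&\text{number}&\sum_\xi a(B_\chi)\\ \hline
\text{empty}&0&1&512+7\cdot256=18\cdot2^7\\
\text{one edge}&1&6&2\cdot256+6\cdot192=13\cdot2^7\\
\text{two edges}&2&15&4\cdot192+4\cdot160=11\cdot2^7\\
\text{spanning tree}&3&16&8\cdot160=10\cdot2^7\\
\text{triangle}&3&4&8\cdot160=10\cdot2^7\\
\text{four-cycle}&4&3&\text{at most }8\cdot160=10\cdot2^7\\
\text{triangle and an edge}&4&12&8\cdot144=9\cdot2^7\\
\text{five edges}&5&6&8\cdot144=9\cdot2^7\\
\text{six edges}&6&1&8\cdot144=9\cdot2^7
\end{array}
\]
In units of $2^7$, the odd rows total $78+160+40+54=332$. The even rows total at most $18+165+30+108+9=330$. Finally, $b(B_\chi)=2a(B_\chi)$ by Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(ii)]
Let $E=\C/(\Z+i\Z)$. The formulas for $g_j$ and $h_e$ define an action of $Q$ on $Y=E^9$ by algebraic automorphisms commuting with complex conjugation $c$. Taking real parts is a $Q$-equivariant, $c$-invariant map $Y\to T^9$. Hence neither $q$ nor $cq$ has a fixed point in $Y$ when $q\ne1$.

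Let $\Aff=\Z/2\times Q^*$ be the group of affine functions on $Q$. Translation gives an action $q\cdot(\varepsilon,\chi)=(\varepsilon+\chi(q),\chi)$. Put $\tG=\Aff\rtimes Q$, graded by the parity of $\chi$. Let $Q$ act on $Y$ as above, let the even part $\Aff^{\mathrm{ev}}$ act trivially, and let each element of the odd part $\Aff^{\mathrm{odd}}$ act by $c$. Every stabilizer in $G$ equals $\Aff^{\mathrm{ev}}\cong(\Z/2)^9$. Thus $\X=[Y/\tG]$ is a gerbe over the smooth projective real variety $E^9/Q$.

Only the elements of $\Aff$ have fixed points, and each of them squares to the identity. Lemma \ref{formulas} gives
\[ |\X(\R)|=(\Aff^{\mathrm{odd}}\times Y^c)/Q,\qquad I_\X=(\Aff^{\mathrm{ev}}\times Y)/Q. \]
Now $Y^c=T^9\times\{0,i/2\}^9$, and $Q$ acts trivially on the second factor. So the real locus consists of $2^9$ copies of $B_\chi$ for each odd $\chi$.

Taking real parts exhibits $I_\X$ as a fiber product of nine circle bundles over the disjoint union of the $B_\chi$ with $\chi$ even. By the Gysin sequence, each circle bundle at most doubles $b$. Therefore
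\[ b_\R(\X)=2^9\sum_{\chi\ \mathrm{odd}}b(B_\chi),\qquad b_I(\X)\le2^9\sum_{\chi\ \mathrm{even}}b(B_\chi), \]
and Corollary \ref{totals} completes the proof.
\end{proof}

\section{Computation for Nonfree Actions}\label{nonfree}

When the stabilizers are allowed to jump, two dimensions are enough. We first finish Example 3 and then treat the singular surfaces.

\begin{proof}[Proof of Theorem \ref{negative}(i)]
Keep the notation $C$, $E$, and $V=\langle h,t\rangle$ from the introduction. Let $G$ be dihedral of order eight with center $\{1,z\}$, and choose an isomorphism $G/\langle z\rangle\cong V$. Put
\[ \X_N=[(C\times E)/G]. \]
This stack is smooth, proper, and geometrically connected, with coarse space $\mathbb P^1\times(E/t)$. The stabilizer is $\langle z\rangle$ except along $C^h\times E$, where it is the preimage of $\langle h\rangle$. According to the chosen isomorphism, this preimage is $\Z/4$ or $(\Z/2)^2$.

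The group $G$ has one conjugacy class over each nontrivial $v\in V$, and the centralizer of an element of that class has image $\langle v\rangle$. Exactly two of these three classes consist of involutions.

We apply Lemma \ref{formulas}, starting with the inertia space. The classes $1$ and $z$ each contribute the coarse space, which has $b=8$. The class over $h$ contributes $C^h\times E$, a union of $2N$ tori. The elements $t$ and $ht$ have no fixed points. Hence
\[ b_I(\X_N)=16+8N. \]

The odd involutions are the elements $cg$ with $g^2=1$. Each of $C^c$ and $C^{ch}$ consists of $N$ circles, and $h$ reflects every one of these circles. The set $E^c$ consists of the circles with imaginary parts $0$ and $1/2$. The set $E^{ct}$ consists of those with imaginary parts $1/4$ and $3/4$. In both cases $t$ exchanges the two circles. The possible contributions are as follows.
\[
\begin{array}{c|l|l|c}
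\text{image of }g&\text{quotient}&\text{description}&b\\ \hline
1&(C^c\times E^c)/V&N\text{ annuli}&2N\\
h&(C^{ch}\times E^c)/h&2N\text{ annuli}&4N\\
t&(C^c\times E^{ct})/t&N\text{ tori}&4N\\
ht&(C^{ch}\times E^{ct})/ht&N\text{ tori}&4N
\end{array}
\]
The first row occurs twice, for $g=1$ and $g=z$. Exactly two of the other rows occur, once each. Hence $b_\R(\X_N)=4N+8N=12N$.
\end{proof}

\begin{rmk}\label{effective}
Let $G$ act on $\mathbb A^2_\R$ as the symmetry group of a square, and replace $C\times E$ by $C\times E\times\mathbb A^2$. Scaling the last factor shows that neither invariant changes. For $N\ge5$ this is a smooth counterexample with trivial generic stabilizer.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{negative}(iii)]
Let $P(w)=\prod_{j=1}^{2N}(w-j)$, and define $X\subset\mathbb A^4_\R$ by
\[ yz=0,\qquad x^2+y^2+z^2=P(w). \]
Let $G\cong(\Z/2)^2$ act by changing an even number of the signs of $x,y,z$, and put $\X=[X/G]$.

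At every point one of $y,z$ vanishes, so an orbit is determined by $(x^2,y^2,z^2,w)$. Eliminating $x^2$ identifies $X(\C)/G$ with $\{(u,v,w)\in\C^3:uv=0\}$, which is contractible. Each nontrivial element of $G$ fixes a curve on which two of $x,y,z$ vanish. The quotient of this curve by $G$ is the $w$-line. Thus $b_I(\X)=4$.

On the other hand, $X(\R)/G$ is open and closed in $|\X(\R)|$. It maps onto $\{w\in\R:P(w)\ge0\}$, which has $N+1$ components.
\end{proof}

\section{Stacks Satisfying the Inequality}\label{pos}

In this section we prove Theorem \ref{positive}. In each case we compare the real locus with the fixed set of an auxiliary involution and apply the Smith inequality. We use the local models of \ref{local} throughout.

\subsection{Small Stabilizers}
Here the auxiliary spaces are the coarse space and the locus of stabilizers of even order.

\begin{proof}[Proof of Theorem \ref{positive}(i)]
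Let $M'\subset M$ be the closed locus where $|G_x|$ is even. There $G_x$ has a characteristic subgroup $O_x$ of odd order and index two, and it has a single conjugacy class of involutions. The order of an automorphism is locally constant on $I_\X$. The part of order one is $M(\C)$. The part of order two maps properly and bijectively to $M'(\C)$, so it is homeomorphic to $M'(\C)$. Thus
\[ b_I(\X)\ge b(M(\C))+b(M'(\C)). \]

Let $x\in M(\R)$. If $|G_x|$ is odd, then $\pi^{-1}(x)$ is one point by Sylow's theorem. Otherwise $\tG_x/O_x$ has order four. Every involution of this quotient lifts to an involution of $\tG_x$, uniquely up to conjugation by $O_x$. Hence $\pi^{-1}(x)$ is empty if the quotient is cyclic and has two points if it is a four-group. Call these two subsets $F_0$ and $F_2$, so that $M'(\R)=F_0\sqcup F_2$.

The set $F_0$ is open in $M(\R)$, since $\pi$ has closed image. It is also closed, since a group with no element of order four has no such element in any subgroup. So $F_2$ is open and closed in $M'(\R)$. Over $F_2$ the map $\pi$ is a double cover, whose sheets are locally labeled by the odd elements of $\tG_x/O_x$. On $M(\R)\setminus F_0$ we therefore have an exact sequence of sheaves
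\[ 0\longrightarrow\Z/2\longrightarrow\pi_*\Z/2\longrightarrow(\Z/2)_{F_2}\longrightarrow0. \]
Since $\pi$ is proper with finite fibers, the middle sheaf computes the cohomology of $|\X(\R)|$. Hence
\[ b_\R(\X)\le b(M(\R)\setminus F_0)+b(F_2)\le b(M(\R))+b(M'(\R)). \]
The Smith inequality for $M$ and $M'$ finishes the proof.
\end{proof}

\subsection{Smooth Curves}
For curves the auxiliary space is a $C_2$-surface made from the irreducible characters of the generic stabilizer. Such spaces of characters are familiar from the duality theory of gerbes \cite{TT}. We need one lemma about sheaves.

\begin{lemma}\label{sheaf}
Let $F$ be a one-manifold without boundary having finitely many components, and let $\Sigma\subset F$ be finite. Let $\cL$ be a sheaf of complex vector spaces that is locally constant of rank one off $\Sigma$ and has no nonzero section supported at a point. Then
\[ \dim H^*(F;\cL)\le b(F)+|\Sigma|. \]
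\end{lemma}

\begin{proof}
The stalk at a point of $\Sigma$ embeds in the sum $L_-\oplus L_+$ of the stalks on its two sides. If its image is a line projecting isomorphically to both summands, then $\cL$ is locally constant there, and we remove the point from $\Sigma$. At each remaining point the stalk is $0$, $L_-$, $L_+$, or $L_-\oplus L_+$.

It follows that $\cL$ is a direct sum indexed by the components of $F\setminus\Sigma$. A circle contributes at most two to the cohomology. An arc carries a constant sheaf, extended at each endpoint either by zero or by direct image, so it contributes at most one. Removing $k\ge1$ points from a circle leaves $k$ arcs, and removing $k\ge0$ points from a line leaves $k+1$ arcs. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(ii)]
We may assume that $\X$ is connected and has a real point. Multiplying by $\mathbb A^1$ changes neither invariant, so we may also assume that it has dimension one. Near $x\in M(\C)$ a chart is a disk $D$, on which $G_x$ acts through a rotation group $\mu_m$. The kernel $K$ is the generic stabilizer, and $m=1$ for all but finitely many $x$.

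Let $\Cl(K)$ and $\Irr(K)$ be the sets of conjugacy classes and of irreducible complex characters. The spaces
\[ (D\times\Cl(K))/\mu_m,\qquad (D\times\Irr(K))/\mu_m \]
are natural under changes of chart. They glue to finite branched covers $I_0$ and $\hat M$ of $M(\C)$. The inertia space is the disjoint union of $I_0$ and $\sum_xe_x$ points, where $e_x$ counts the conjugacy classes of $G_x$ outside $K$.

The direct images on $M(\C)$ of the constant sheaves $\C$ on $I_0$ and $\hat M$ are isomorphic. Indeed, characters form a basis of the class functions, and this identification is natural under group isomorphisms. Both covers are orientable surfaces of finite type, so their mod $2$ and complex Betti numbers agree. Therefore
\begin{equation}\label{eq:inertia}
b_I(\X)=b(\hat M)+\sum_xe_x.
\end{equation}

A point of $\hat M$ over $x$ is a $\mu_m$-orbit $[\theta]$ in $\Irr(K)$. Let $m_\theta$ be the order of the stabilizer of $\theta$. As $\mu_m$ is cyclic, Clifford theory gives exactly $m_\theta$ irreducible characters of $G_x$ over this orbit \cite[Chapters 6 and 11]{Is}. The number of orbits equals the number of $G_x$-conjugacy classes in $K$, because both compute the dimension of the invariant class functions. Subtracting gives
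\begin{equation}\label{eq:clifford}
e_x=\sum_{[\theta]}(m_\theta-1).
\end{equation}

The real structure identifies the generic stabilizers at conjugate points. Transporting characters along these isomorphisms, without conjugating their values, defines an antiholomorphic involution of $\hat M$. Its fixed set $F$ is a one-manifold with finitely many components. Let $\Sigma\subset F$ consist of the points with $m_\theta>1$. By \eqref{eq:clifford}, $|\Sigma|\le\sum_xe_x$.

Let $J$ be the space obtained by dropping the condition $s^2=1$ from the local description of $|\X(\R)|$. It maps properly to $M(\R)$ with finite fibers, and it contains $|\X(\R)|$ as an open and closed subset. We will express its cohomology by a sheaf on $F$.

For real $x$, choose the coordinate on $D$ so that $\tG_x/K$ acts as a dihedral group. Its odd elements are reflections $\delta$, each of which is also a coset of $K$ in $\tG_x$. A character $\theta$ fixed by $\delta$ has two extensions to the group $K\cup\delta$. Their restrictions to the coset $\delta$ differ by a sign and span a line $L_{\delta,\theta}$. The other irreducible characters of $K\cup\delta$ vanish on this coset. Since irreducible characters form a basis of the class functions,
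\begin{equation}\label{eq:coset}
\{K\text{-conjugation invariant functions on }\delta\}=\bigoplus_{\delta\theta=\theta}L_{\delta,\theta}.
\end{equation}
The lines $L_{\delta,\theta}$ form a $\mu_m$-equivariant local system $L$ on the disjoint union of intervals
\[ P=\{(y,\delta,\theta):\delta y=y,\ \delta\theta=\theta\}. \]
Let $p$ send $(y,\delta,\theta)$ to $[y,\theta]\in F$. The sheaves $(p_*L)^{\mu_m}$ are natural under changes of chart, so they glue to a sheaf $\cL$ on $F$. By \eqref{eq:coset}, the direct image of $\cL$ on $M(\R)$ is the direct image of the constant sheaf $\C$ on $J$. Hence $H^*(J;\C)\cong H^*(F;\cL)$.

Over a point of $F\setminus\Sigma$, the stabilizer of $(y,\theta)$ in the dihedral group is generated by a single reflection. Thus $\cL$ is locally constant of rank one there. It has no nonzero section supported at a point, since $L$ has none. Finally, $|\X(\R)|$ is a one-manifold with boundary, so its mod $2$ and complex Betti numbers agree. Lemma \ref{sheaf}, the Smith inequality, and \eqref{eq:inertia} now give
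\[ b_\R(\X)\le\dim H^*(J;\C)\le b(F)+|\Sigma|\le b(\hat M)+\sum_xe_x=b_I(\X).\qedhere \]
\end{proof}

\appendix
\section{Proof of Theorem \ref{chromatic}}\label{app}

We rely on two published results. Ravenel \cite{R} proved that $k_n(BG)$ is finite for every finite group $G$. The second result is due to Kuhn and Lloyd, building on Balmer and Sanders \cite{BS}.

\begin{theorem}[Kuhn--Lloyd \cite{KL}]\label{KL}
If $Z$ is a finite $C_2$-CW complex, then $k_n(Z^{C_2})\le k_{n+1}(Z)$ for all $n\ge0$.
\end{theorem}

The space $B\X(\C)$ is usually infinite-dimensional, so this theorem does not apply to it. We replace it by a Stiefel bundle that is a finite complex up to homotopy, and show that the replacement multiplies both sides by the same factor.

For a Hermitian vector bundle $W$ over $B$, let $V_N(W)\to B$ be the bundle of linear isometric embeddings of the fibers of $W$ in $\C^N$.

\begin{lemma}\label{stiefel}
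Let $B$ be a CW complex with $k_n(B)<\infty$, and let $W^+,W^-$ be Hermitian bundles over $B$ whose ranks add up to $m$. For all large $N$,
\[ k_n\big(V_N(W^+)\times_BV_N(W^-)\big)=2^mk_n(B). \]
\end{lemma}

\begin{proof}
We take Chern classes in $MU$ and use their images under a ring map $MU\to K(n)$. These images commute with one another, although $K(n)$ need not be commutative. Pulling back to the flag bundles of $W^+$ and $W^-$ multiplies both sides by the same positive integer. So we may assume that both bundles are orthogonal sums of line bundles.

Write $W^+=L_1\oplus\dots\oplus L_d$. Embedding one line at a time presents $V_N(W^+)$ as a tower of $d$ sphere bundles. Stage $j$ is the sphere bundle of $L_j^*\otimes U_j$, where
\[ U_j\oplus L_1\oplus\dots\oplus L_{j-1}=\C^N. \]
By the Whitney formula, its Euler class is the pullback from $B$ of the coefficient of $T^{N-j+1}$ in
\[ \frac{(1+c_1(L_j^*)T)^N}{\prod_{l<j}(1+c_1(L_j^*\otimes L_l)T)}. \]
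This is a homogeneous polynomial of degree $N-j+1$ in finitely many first Chern classes that do not depend on $N$.

The module $K(n)^*(B)$ is finite-dimensional and dual to $K(n)_*(B)$, so it injects into the cohomology of some skeleton of $B$. Sufficiently long products of first Chern classes vanish on that skeleton. Hence all the Euler classes above vanish for large $N$. By the Gysin sequence, each stage doubles $k_n$. The same argument applies to the further stages coming from $W^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chromatic}]
We first choose a presentation. If $\X=[Y/\tG]$ is a finite quotient stack, equivariant semialgebraic triangulation \cite{PS} lets us replace $Y$ by an equivariantly homotopy equivalent finite $\tG$-CW complex.

If $\X$ is smooth and proper, the quotient of $\X(\C)$ by conjugation is a compact smooth orbifold. By Pardon's theorem \cite{P}, every such orbifold, effective or not, has the form $[P/U(d)]$ for a closed manifold $P$ on which $U(d)$ acts smoothly with finite stabilizers. Let $Y\to P$ be the double cover pulled back from $\X(\C)$. Put $G=U(d)$ and $\tG=U(d)\times C_2$. Closed smooth manifolds with compact Lie group actions have finite equivariant CW structures \cite{Il}.

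In either case there are finitely many conjugacy classes of odd involutions. The descent argument of Lemma \ref{formulas} gives
\[ B\X(\C)\simeq Y_{hG},\qquad B\X(\R)\simeq\coprod_{[s]}(Y^s)_{hZ_G(s)}, \]
where the subscripts denote Borel constructions. The equivariant cells are finite in number and have finite stabilizers. By Ravenel's theorem, these spaces have finite $k_n$ for every $n$.

Choose a faithful unitary representation $W$ of $\tG$, of dimension $m$. Let even elements act trivially on $\C^N\oplus\C^N$, and let odd elements act by $(1,-1)$. Let $V$ be the $\tG$-manifold of linear isometric embeddings $W\to\C^N\oplus\C^N$. The group $G$ acts freely on $V$, and
\[ Z=(Y\times V)/G \]
is a finite $C_2$-CW complex. It is homotopy equivalent to the Stiefel bundle $V_{2N}(W)$ over $Y_{hG}$. For large $N$, Lemma \ref{stiefel} gives
\[ k_{n+1}(Z)=2^mk_{n+1}(B\X(\C)). \]

A point of $Y\times V$ lying over $Z^{C_2}$ is fixed by exactly one odd element. That element is an involution, since $G$ acts freely. Therefore
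\[ Z^{C_2}=\coprod_{[s]}(Y^s\times V^s)/Z_G(s). \]
Let $W^\pm$ be the eigenspaces of $s$ on $W$. A point of $V^s$ is a pair of isometric embeddings $W^+\to\C^N$ and $W^-\to\C^N$. So the piece indexed by $s$ is homotopy equivalent to the fiber product of $V_N(W^+)$ and $V_N(W^-)$ over $(Y^s)_{hZ_G(s)}$. The two ranks add up to $m$ for every $s$. For large $N$, Lemma \ref{stiefel} gives
\[ k_n(Z^{C_2})=2^mk_n(B\X(\R)). \]
Apply Theorem \ref{KL} and cancel $2^m$. The last assertion is the case $n=0$, since finite stabilizers do not affect rational cohomology.
\end{proof}

The theorem shows that, for rational Betti numbers, any failure of Conjecture \ref{conj} comes from torsion in $K$-theory.

\begin{corollary}
Let $\X=[Y/\tG]$ be a finite quotient stack. Let $\nu$ be the number of cyclic summands in the torsion of the $2$-adic complex $K$-theory $K^0(Y_{hG};\Z_2)\oplus K^1(Y_{hG};\Z_2)$. Then
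\[ \dim_\Q H^*(|\X(\R)|;\Q)\le b_I(\X)+2\nu. \]
\end{corollary}

\begin{proof}
This $K$-theory is a finitely generated $\Z_2$-module. By the height one case of \cite[Theorem C]{HKR}, its rank is
\[ \sum_{[g]}\dim_\Q H^*(Y^g/Z_G(g);\Q), \]
summed over the classes of elements of $2$-power order. This is at most $b_I(\X)$. By the universal coefficient sequence, $k_1(Y_{hG})$ is the rank plus $2\nu$. Now use Theorem \ref{chromatic}.
\end{proof}

\end{document}
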